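# Plücker formulas for every Newton polygon, and for sparse supports

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuran proved that a generic plane curve whose Newton polygon contains five times the standard triangle has only simple tangents, flexes and bitangents, and he counted the flexes and bitangents. We remove the size hypothesis and solve the problem for every lattice polygon. We also solve it for every set of monomials that affinely generates the lattice and does not lie on two lines. Neither of these last two conditions can be dropped.

## 1. Introduction

Let $T=(\mathbb C^*)^2\subset\mathbb P^2$ have coordinates $\mathbf x=(x,y)$. Let $M=\mathbb Z^2$ be the lattice of exponents and $N$ its dual. For a finite set $A\subset M$ with two-dimensional convex hull $P$, let $\mathbb C^A$ be the space of Laurent polynomials supported in $A$. For generic $f\in\mathbb C^A$, put $C=\{f=0\}\subset T$.

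The *excess* of a line $\ell$ is $\sum_{p\in C\cap\ell}((C\cdot\ell)_p-1)$. We say that $C$ *has simple tangents* if every line has excess at most 2. Equivalently, every line is transversal, a simple tangent, a simple inflection tangent or a simple bitangent. Flexes and bitangents always refer to points of tangency in $T$.

Let $\Delta$ be the standard triangle, with inner normals $e_1=(1,0)$, $e_2=(0,1)$, $e_0=(-1,-1)$. By a *symmetry* we mean a permutation of the homogeneous coordinates. Symmetries permute the $e_i$. For primitive $n\in N$, let $l_P(n)$ be the lattice length of the face of $P$ on which $n$ is minimal. Put
$$v=2\operatorname{area}(P),\quad \alpha_i=l_P(e_i),\quad \beta_i=l_P(-e_i),\quad \alpha=\sum\alpha_i,\quad\beta=\sum\beta_i .$$
The Newton polygon $P^\vee$ of the dual curve $C^\vee$ is determined by
$$l_{P^\vee}(e_i)=v-\alpha_i+\beta_i,\qquad l_{P^\vee}(-e_i)=0,\qquad l_{P^\vee}(n)=l_P(-n)\quad(n\ne\pm e_0,\pm e_1,\pm e_2).\tag{1}$$
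This description is due to Ilten and Len [IL]; see also [Y]. We recover it in Section 7.

### Previous results

Brugallé and López de Medrano [BL] bounded the number of flexes in terms of $P$. To our knowledge, the best previous result is the following.

**Theorem (Yuran [Y]).** *If $A=P\cap M$ and $P\supset5\Delta$, then $C$ has simple tangents, $3v-2\alpha-\beta$ flexes, and $\operatorname{area}(P^\vee)-5v+3\alpha+\beta$ bitangents.*

Yuran gives further sufficient conditions. His criteria for excluding tritangents require that $A$ contain a suitable six-point subset of a translate of $5\Delta$, or that $P$ contain five times a lattice parallelogram of area 1. He also identifies the polygons that force a flex on a coordinate line. Up to translation and symmetry, these are the *thin triangles*
$$\operatorname{conv}\{(0,0),(1,0),(-k,2k+1)\},\qquad k\ge1 .$$
Related work treats singularities of univariate sparse resultants and discriminants [ESV, EVY], and orders of contact with trinomial curves [Mo].

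### New results

**Theorem A.** *Let $P$ be any two-dimensional lattice polygon other than a translate of $\Delta$, and let $A=P\cap M$. Then:*

1. *$C$ has simple tangents. The only singularities of $C^\vee$ in the dual torus are nodes and ordinary cusps.*
2. *The number of flexes is $3v-2\alpha-\beta$, except that it is one less if $P$ is a thin triangle.*
3. *The number of bitangents is $\operatorname{area}(P^\vee)-5v+3\alpha+\beta$.*

In the excluded case, $C$ is a line.

For sparse $A$ the answer does not depend on $P$ alone. The *$i$-rows* of $A$ are the nonempty level sets of $e_i$ on $A$, in increasing order, with heights measured from the first row. Let $b_i$ and $h_i$ be the heights of the second and third rows, with $h_i=\infty$ if there is no third row. Let $d_i$ be the difference in height between the last two rows.

When $\alpha_i>0$, define $m_i$ as follows, using a symmetry to assume $i=2$:

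- $m_i=b_i$ if $b_i\ge2$;
- $m_i=h_i$ if the first two rows form a translate of $\Delta\cap M$;
- $m_i=\min(3,h_i)$ if they form a translate of $\{(p,0),(q,0),(r,1)\}$ with $p+q=2r+1$ and $|p-q|>1$;
- $m_i=2$ otherwise.

When $\alpha_i=0$, put $m_i=2$. If for some $i\neq j$ the first two $i$-rows and the first two $j$-rows form the same translate of $\Delta\cap M$, put $\varepsilon=(m_i-1)(m_j-1)$. Otherwise put $\varepsilon=0$. There is at most one such pair $\{i,j\}$, since two pairs would force $P$ to be a translate of $\Delta$.

**Theorem B.** *Suppose that $A-A$ generates $M$ and that $A$ is not contained in a union of two lines. Then $C$ has simple tangents, and*
$$\#\text{flexes}=3v-\sum_i(m_i\alpha_i+d_i\beta_i),\tag{2}$$
$$\#\text{bitangents}=\operatorname{area}(P^\vee)-5v+\sum_i\Big(\frac{m_i(5-m_i)}2\alpha_i+\frac{d_i(3-d_i)}2\beta_i\Big)-\varepsilon.\tag{3}$$

Neither hypothesis can be dropped. Every vertical tangent to a curve $f(x,y^3)=0$ is at least a tritangent. For a generating support on two lines, take $f=c_1x+c_2y+G(x^ny)$, where $n\geq2$ and $G$ is a generic polynomial of any degree at least 2. If $G'(u)=0$, the line $c_1x+c_2y+G(u)=0$ has excess at least $n+1$.

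The main work is to prove that tangents are simple. Section 3 does this by a deformation argument, except for two infinite families of triangles. Triangles of area $1/2$ are treated in Section 4 by a degree argument on a coamoeba. The remaining triangles are treated in Section 5 by degeneration. The final count follows Yuran's strategy of studying the dual curve in its toric surface.

## 2. Preliminaries

From now on, $A$ is as in Theorem A or Theorem B. In both cases $A-A$ generates $M$. Write $I(P)$ and $B(P)$ for the numbers of interior and boundary lattice points, so that $v=2I(P)+B(P)-2$. The *order vector* of a branch of a curve in $T$ is $(\operatorname{ord}x,\operatorname{ord}y)\in N$. The *excess* of a nonzero function on a smooth curve is the sum of (multiplicity $-1$) over its zeros.

We use four standard facts. For the first two, see [Kh].

**(F1)** The closure $\tilde C$ of $C$ in the toric surface of $P$ is smooth, irreducible, of genus $I(P)$, and transverse to the boundary. It has $l_P(n)$ points with order vector $n$, called *punctures of type $n$*. The punctures of type $e_i$ are distinct smooth points of the projective closure of $C$, lying on a coordinate line.

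**(F2)** Let an irreducible curve in $T$ have two-dimensional Newton polygon $Q$. Its closure in the toric surface of $Q$ avoids the fixed points and has arithmetic genus $I(Q)$. Its order vectors that are positive multiples of a primitive $n$ sum to $l_Q(n)\,n$.

**(F3)** An irreducible plane curve other than a line maps birationally to its dual, and is the dual of its dual. Suppose a smooth branch at $p$ has contact $m$ with its tangent. Then the dual branch has the form $(t^{m-1},t^m+\cdots)$, has $\delta$-invariant $\binom{m-1}2$, and is tangent to the line dual to $p$.

**(F4)** If a family of functions $g_s$ on a smooth curve vanishes on the moving divisor $\sum k_ip_i(s)$, then $\partial_sg_s$ vanishes on $\sum(k_i-1)p_i(s)$. This follows by differentiating $g_s=(t-t_i(s))^{k_i}u_s$. It holds equally for any derivation of the coefficient field.

**Lemma 1.** *Let $j\in\{1,2\}$. Suppose $P$ contains a horizontal lattice segment of length $j$ at height $0$ and a lattice point at height $H\ge j$. Then $P$ contains a lattice point at height $j$.*

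*Proof.* Assume $H>j$. Slice the triangle spanned by the segment and the point at height $j$. The slice has endpoints in $\frac1H\mathbb Z$ and length $j(H-j)/H\ge1-1/H$, so it contains an integer. ∎

A line meeting $T$ is *ordinary* if it avoids the three coordinate points, and *special* otherwise. The ordinary lines are the torus translates of $L=\{1+x+y=0\}$. Put $U=L\cap T$. Sections 3–5 prove the following.

**Proposition 2.** *For generic $f$, every ordinary line has excess at most 2.*

## 3. The deformation argument

For an effective divisor $F$ on $U$, let $\operatorname{rk}F$ be the rank of the restriction map $\mathbb C^A\to\mathcal O_F$.

Suppose Proposition 2 fails. Then a generic polynomial has a translate whose restriction to $U$ is nonzero and vanishes on a divisor of one of the types
$$E=4p_1,\qquad E=3p_1+2p_2,\qquad E=2p_1+2p_2+2p_3,$$
with distinct $p_i$. So for one of these types there is a smooth irreducible variety $Z$ of such tuples $(f,p_1,\dots,p_r)$, for which the translates of the polynomials $f$ are dense in $\mathbb C^A$. In particular, $\dim Z\ge|A|-2$. In the third type we may assume that the zeros $p_i$ are exactly double, since otherwise the second type applies.

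The projection $Z\to\mathbb C^A$ has finite fibres, so we may assume it is an immersion. Let $k$ be the dimension of the image of $Z$ in $U^r$. Put $D=E-\sum p_i$, a divisor of degree 3. After shrinking $Z$,
$$\operatorname{rk}D\le2,\qquad\operatorname{rk}E\le2+k.\tag{4}$$
The first inequality holds because tangent vectors to $Z$ give polynomials vanishing on $D$, by (F4). The second holds because the fibres of $Z\to U^r$ consist of polynomials vanishing on $E$.

### 3.1. Supports not contained in two lines

Let $A$ be as in Theorem B. Then $|A|\ge5$, and every complex conic containing $A$ is smooth. By Bézout's theorem, *at most one conic contains $A$*.

Use the coordinate $t=x$ on $U$. For $a=(a^{(1)},a^{(2)})\in M$ put
$$\lambda_t(a)=\frac{d}{dt}\log\mathbf x^a=\frac{a^{(1)}}t+\frac{a^{(2)}}{1+t}.$$
These linear forms are pairwise non-proportional, and $\lambda_t$ is linearly independent of its $t$-derivative $\lambda'_t$. Write $\lambda_i$ for the form at $p_i$. The number $\operatorname{rk}\sum k_ip_i$ is the dimension of the span of the functions $a\mapsto (d/dt)^j\mathbf x^a|_{p_i}$ on $A$, where $0\le j<k_i$.

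If $r\ge2$ and $k>0$, some ratio $\theta=p_i/p_j\in T$ is nonconstant on $Z$. Indeed, $L\cap\theta L$ is a single point for $\theta\ne1$, so the ratio determines $p_i$ and $p_j$. We can then choose a branch at infinity of a curve in $Z$ along which $\theta$ has an order vector $w\neq0$. We call it an *escaping branch*.

**Type $4p_1$.** Write $\lambda=\lambda_1$. By (4), $\lambda^2+\lambda'\in\operatorname{span}(1,\lambda)$ on $A$. So $A$ lies on a conic with quadratic part $\lambda^2$. The conic is unique, so $p_1$ is constant and $k=0$. Then (4) gives
$$\lambda^3+3\lambda\lambda'+\lambda''\in\operatorname{span}(1,\lambda)\quad\text{on }A .$$
Here $\lambda''$ is a linear combination of $\lambda$ and $\lambda'$. Eliminating $\lambda'$ gives a cubic equation for $\lambda$ with leading coefficient $-2$. On $A$ the value of $\lambda$ determines that of $\lambda'$, so $\lambda$ is injective on $A$. Hence $|A|\le3$, a contradiction.

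**Type $3p_1+2p_2$.** Put $\theta=p_2/p_1$. By (4), $\theta^a=c+c'\lambda_1(a)$ on $A$. We have $c'\ne0$ because $A-A$ generates $M$.

Suppose $k>0$. Along an escaping branch, divide this identity by $\theta^{a_0}$, where $a_0\in A$ minimizes $w$, and pass to the limit. We obtain an affine function on $A$ that is nonzero exactly where $w$ is minimal. Then $A$ lies on two lines, a contradiction.

If $k=0$, both $\lambda_1^2+\lambda_1'$ and $\lambda_2(c+c'\lambda_1)$ lie in $\operatorname{span}(1,\lambda_1)$ on $A$. This gives two different conics through $A$, again a contradiction.

**Type $2p_1+2p_2+2p_3$.** The three functions $a\mapsto p_i^a$ are pairwise non-proportional on $A$. By (4), there are $c_i\ne0$ such that the functions $\pi_i(a)=c_ip_i^a$ satisfy $\pi_1+\pi_2+\pi_3=0$ on $A$.

We first show that $k\le1$. Take an arc $(f_s,p_i(s))$ in $Z$ through the given point, and let $t_i(s)$ be the coordinate of $p_i(s)$. Then $\sum c_if_s(p_i(0))=0$ for all $s$. The coefficient of $s^2$ gives
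$$\sum_i c_i\,(f_0|_U)''(t_i)\,\dot t_i^{\,2}=0 .$$
Thus the possible velocities $(\dot t_1,\dot t_2,\dot t_3)$ form an isotropic subspace of a nondegenerate ternary quadratic form. Such a subspace has dimension at most 1, so $k\le1$.

By (4), the space
$$\mathcal K=\Big\{\kappa\in\mathbb C^3:\ \sum\kappa_i\lambda_i\pi_i\in\operatorname{span}(\pi_1,\pi_2)\text{ on }A\Big\}$$
has dimension at least $3-k\ge2$. Each $\kappa\in\mathcal K$ gives a relation $\phi_\kappa\pi_1+\chi_\kappa\pi_2=0$ on $A$. Here $\phi_\kappa$ and $\chi_\kappa$ are affine functions with linear parts $\kappa_1\lambda_1-\kappa_3\lambda_3$ and $\kappa_2\lambda_2-\kappa_3\lambda_3$. For $\kappa,\kappa'\in\mathcal K$, the determinant of
$$\begin{pmatrix}\phi_\kappa&\chi_\kappa\\ \phi_{\kappa'}&\chi_{\kappa'}\end{pmatrix}\tag{5}$$
therefore vanishes on $A$. Its quadratic part is $\sigma_1\lambda_2\lambda_3+\sigma_2\lambda_1\lambda_3+\sigma_3\lambda_1\lambda_2$, where $\sigma=\kappa\times\kappa'$. The three products are linearly independent. Hence $A$ lies on a conic $\mathcal Q$, and its uniqueness forces $\dim\mathcal K=2$ and $k=1$.

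Take $\kappa,\kappa'$ independent. Since $\mathcal Q$ is smooth, the kernel of (5) defines an isomorphism from the projective conic $\mathcal Q$ to $\mathbb P^1$. It is the projection from the point $\phi_\kappa=\chi_\kappa=0$, and it sends $a\in A$ to $(\pi_1(a):\pi_2(a))$.

Put $\theta=p_1/p_2$. It follows that the numbers $\theta^a$, $a\in A$, are distinct. The cross-ratio of any four of them equals that of the corresponding points of $\mathcal Q$, so it is constant on $Z$.

After renumbering we may assume $\theta$ is nonconstant, and we take an escaping branch. Suppose four points of $A$ satisfied $w(a)\le w(a')<w(a'')\le w(a''')$. Their cross-ratio would then tend to $0$, $1$ or $\infty$, which is impossible. So all but at most two points of $A$ lie on one level line of $w$, and $A$ lies on two lines.

This contradiction proves Proposition 2 in the setting of Theorem B.

### 3.2. Polygons

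Now let $A=P\cap M$. If $|A|\ge5$, two points of $A$ are congruent modulo 2, so $A$ has three collinear points. If $|A|\le4$ and no three points are collinear, every triangle in $A$ not containing a fourth point has area $1/2$. Thus, up to translation, one of the following holds:

- (a) $A\supset\{-m,0,m\}$ with $m$ primitive;
- (b) $A=\{0,m,m',m+m'\}$ with $m,m'$ a basis of $M$;
- (c) $P$ is a *primitive* triangle, that is, it has area $1/2$;
- (d) $A=\{0,a_0,a_1,a_2\}$, where $a_0+a_1+a_2=0$ and any two $a_j$ form a basis of $M$.

We treat (a) and (b) here. The image $W$ of $\mathbb C^A$ in the three-dimensional algebra $\mathcal O_D$ contains 1 and generates the algebra. By (4), $W=\operatorname{span}(1,z)$ for any nonscalar $z\in W$. For any such $z$, the elements $1,z,z^2$ are linearly independent.

In case (a), $u=\mathbf x^m$ is a scalar in $\mathcal O_D$. Otherwise $u^{-1}\in\operatorname{span}(1,u)$ would give a quadratic relation. In case (b), the product of two nonscalar elements of $W$ is not in $W$. So after possibly exchanging $m$ and $m'$, the monomial $u=\mathbf x^m$ is again a scalar.

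Complete $u$ to monomial coordinates $(u,z)$ on $T$. Then $z$ generates $\mathcal O_D$, so any three consecutive powers of $z$ are independent. Hence the $z$-exponents of $A$ do not include three consecutive integers.

It follows that $A$ has exactly two $z$-exponents, and that they are consecutive. This is clear in case (b), and follows from Lemma 1 in case (a). Up to a monomial factor, $f=G(u)+zH(u)$. By genericity we may assume that $G$ and $H$ have no common root in $\mathbb C^*$. Since $f$ vanishes on $D$, the element $z$ is a scalar in $\mathcal O_D$, a contradiction.

## 4. Primitive triangles

Let $P$ be a primitive triangle, not a translate of $\Delta$. All curves with Newton polygon $P$ are torus translates of each other, so we will prove Proposition 2 for every such curve. If $P$ is a translate of $-\Delta$, the curve is a conic and the claim is clear. We exclude that case.

We use the Horn–Kapranov parametrization [Ka]. We also use the idea, due to Nilsson and Passare [NP], of describing its argument map by a polygonal path. The new point is that this path splits into two primitive triangles.

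### 4.1. Reduction to the fibres of a map

Let $n_0,n_1,n_2$ be the primitive inner normals of $P$. They sum to zero, and any two form a basis of $N$. For $\gamma\in\mathbb P(M_{\mathbb C})$ put
$$H_P(\gamma)=\prod_j\langle\gamma,n_j\rangle^{n_j}\in N\otimes\mathbb C^*=T,\qquad F_P(\gamma)=\prod_j\langle\gamma,n_j\rangle .$$
Let $S_P\subset\mathbb{RP}^1$ be the zero set of the cubic form $F_P$. Define $H_\Delta,F_\Delta,S_\Delta$ in the same way from the $e_j$. The map $H_\Delta$ is an isomorphism from $\mathbb P^1\setminus S_\Delta$ to $U$. Likewise, $H_P$ parametrizes a curve with Newton polygon $P$, which we take as $C$.

In any dual real bases of $M_{\mathbb R}$ and $N_{\mathbb R}$, put $\gamma=(1,t)$. Direct differentiation gives
$$\frac d{dt}\log H_P=-\frac{d_N^2}{F_P}\,(-t,1),$$
where $d_N$ is the covolume of $N$ in these coordinates. Thus $H_P$ parametrizes $C$ by its tangent direction $\gamma^\perp$ in logarithmic coordinates, and the same holds for $H_\Delta$.

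Put $S=S_P\cup S_\Delta$ and $\psi=H_P/H_\Delta:\mathbb P^1\setminus S\to T$. Then
$$(\log\psi)'=R(t)\,(-t,1),\qquad R=d_N^2\Big(\frac1{F_\Delta}-\frac1{F_P}\Big).\tag{6}$$
Call $\mu(\gamma)=1+\operatorname{ord}_\gamma(F_P/F_\Delta-1)$ the *multiplicity* of $\gamma$. It is the order of vanishing of $\psi-\psi(\gamma)$ at $\gamma$.

Suppose the line $\theta L$ has contact $m\ge2$ with $C$ at $H_P(\gamma)$. Then $\psi(\gamma)=\theta$. In logarithmic coordinates the two curves are graphs of functions that agree modulo order $m$. Their slopes, and hence their parametrizations by slope, agree modulo order $m-1$. So $\mu(\gamma)\ge m-1$. It therefore suffices to prove the following.

**Claim.** *Every fibre of $\psi$ has total multiplicity at most 2.*

### 4.2. The two triples do not interlace

Let $e,e'$ be a basis of $N$, and let $p,q,p',q'$ be positive integers. The vectors $pe+qe'$ and $p'e-q'e'$ have determinant of absolute value $pq'+qp'\ge2$. Consequently, no two points of $S_P$ are strictly separated on $\mathbb{RP}^1$ by two points of $S_\Delta$. This is the familiar non-crossing property of the Farey tessellation.

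We have $S_P\ne S_\Delta$, since $P$ is not a translate of $\pm\Delta$. So, going round $\mathbb{RP}^1$, we meet first the three points of $S_P$ and then the three points of $S_\Delta$. The last point of either triple may coincide with the first point of the other.

The complement of $S$ in $\mathbb{RP}^1$ thus consists of two *$P$-arcs* between successive points of $S_P$, two *$\Delta$-arcs* between successive points of $S_\Delta$, and at most two *gaps* between the triples.

### 4.3. Nonreal points

Choose $t$ so that $\infty\notin S$. Let $w$ run through the list $n_0,n_1,n_2,-e_0,-e_1,-e_2$, and let $t_w$ be the zero of $\langle\gamma,w\rangle$. After multiplying $\psi$ by a constant, $\psi=\prod_w(t-t_w)^w$. On the upper half-plane $\mathbb H$, define
$$\Theta(t)=\frac1\pi\sum_w\arg(t-t_w)\,w\in N_{\mathbb R},\qquad 0<\arg<\pi .$$
Modulo $2\pi N$, we have $\arg\psi(t)=\pi\Theta(t)$ and $\arg\psi(\bar t)=-\pi\Theta(t)$.

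In the closed disc $\mathbb H\cup\mathbb{RP}^1$, replace each point of $S$ by its semicircle of directions. The map $\Theta$ extends continuously to the resulting disc. It is constant on each real arc, with value in $N$. On the semicircle at $t_w$ it moves along a segment by $-w$.

If two points $t_w$ coincide, two parallel steps are taken simultaneously. Taking them successively does not change the winding number about any point off those segments.

By §4.2, the three steps $-n_j$ are consecutive, and so are the three steps $e_j$. The boundary path therefore goes once round each of two primitive lattice triangles $\Sigma_1,\Sigma_2$, starting from a common vertex. The gaps map to this vertex. The two $P$-arcs map to the other two vertices of $\Sigma_1$, and the two $\Delta$-arcs map to the other two vertices of $\Sigma_2$.

For $t\in\mathbb H$, the real linear map $\zeta\mapsto\operatorname{Im}(\zeta\cdot(-t,1))$ from $\mathbb C$ to $\mathbb R^2$ has determinant $-\operatorname{Im}t<0$. By (6), each $t\in\mathbb H$ is isolated in its fibre of $\Theta$ and has local degree $-\mu(t)$. In particular, $\Theta$ is open. Comparing the sum of local degrees with the winding number gives
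$$\sum_{t\in\mathbb H,\ \Theta(t)=\eta}\mu(t)\le\mathbf 1_{\Sigma_1}(\eta)+\mathbf 1_{\Sigma_2}(\eta)\qquad(\eta\notin\partial\Sigma_1\cup\partial\Sigma_2).\tag{7}$$

For a primitive lattice triangle $\Sigma$, the triangles $\pm\Sigma+n$, $n\in N$, tile the plane. Sum (7) over the points $\pm\eta+2N$. For generic $\eta$, the nonreal points with $\arg\psi=\pi\eta$ thus have total multiplicity at most 2. Local degrees persist under small changes of $\eta$, so this bound holds for every $\eta$. This proves the Claim for fibres without real points.

By (7), the open set $\Theta(\mathbb H)$ lies in $\Sigma_1\cup\Sigma_2$. The only lattice points of each triangle are its vertices, and two angles smaller than $\pi$ cannot cover a neighbourhood of a point. Hence $\Theta(\mathbb H)\cap N=\emptyset$. At real points $\arg\psi\in\pi N$. So a fibre containing a real point consists entirely of real points.

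### 4.4. Real points

The vertices of a primitive triangle are distinct modulo $2N$. Comparing arguments, we see that a real fibre lies either in the union of one $P$-arc and one $\Delta$-arc, or in the union of the gaps.

Consider the fibre over $\theta$ and one arc. Choose $t$ so that the arc avoids $\infty$. By (6), the function $\phi(t)=\langle(1,t),\log|\psi(t)/\theta|\rangle$ satisfies $\phi''=R$. It vanishes to order $\mu+1$ at each point of the fibre. Rolle's theorem gives the following.

$(*)$ *If an arc contains $r\ge1$ points of a fibre, of total multiplicity $\mu$, then $F_P/F_\Delta-1$ has at least $\mu+r-2$ zeros on it, counted with multiplicity.*

**The $P$-arcs and $\Delta$-arcs.** Let $n_0$ correspond to the middle point of $S_P$. On the $P$-arcs we can scale $\gamma$ so that $\xi=\langle\gamma,n_1\rangle$ and $\zeta=-\langle\gamma,n_2\rangle$ are positive.

The forms $\langle\gamma,e_j\rangle$ do not vanish for $\xi,\zeta>0$. So their absolute values are three pairwise non-proportional combinations of $\xi,\zeta$ with nonnegative integer coefficients. Therefore
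$$|F_\Delta|\ge\xi\zeta(\xi+\zeta)>\xi\zeta|\xi-\zeta|=|F_P| .$$
By $(*)$, a $P$-arc contributes at most 1 to a fibre. Exchanging the two triangles gives the same bound for a $\Delta$-arc.

**One gap.** Put $t=\infty$ in the other gap, or at the common point of $S_P$ and $S_\Delta$ if there is no other gap. The finite zeros of $F_P$ then lie on one side of our gap, and those of $F_\Delta$ on the other. So the logarithmic derivative of $F_P/F_\Delta$ does not vanish on the gap. Thus $F_P/F_\Delta-1$ has at most one zero there, and that zero is simple. By $(*)$, the gap contributes at most 2.

**Two gaps.** Suppose $\gamma_1,\gamma_2$ lie in different gaps and $\psi(\gamma_1)=\psi(\gamma_2)$. These points divide $\mathbb{RP}^1$ into disjoint open arcs $J_P$ and $J_\Delta$, avoiding $S_P$ and $S_\Delta$ respectively. Choose a nonzero $\delta\in M_{\mathbb R}$ annihilating the vector
$$\log|H_P(\gamma_1)/H_P(\gamma_2)|=\log|H_\Delta(\gamma_1)/H_\Delta(\gamma_2)| .$$
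By Rolle's theorem, $\langle\delta,\log|H_P|\rangle$ has a critical point in $J_P$. Its only possible critical point is $[\delta]$, so $[\delta]\in J_P$. In the same way $[\delta]\in J_\Delta$, a contradiction.

This proves the Claim and settles case (c).

## 5. The remaining triangles

Consider case (d). If some triangle $\operatorname{conv}(0,a_i,a_j)$ is a translate of $\Delta$, then $C$ has degree 3 and Bézout's theorem suffices. Assume this is not so, and suppose Proposition 2 fails.

Write $f=1+z_0+z_1+z_2$ with $z_j=c_j\mathbf x^{a_j}$. The product $c_0c_1c_2$ is invariant under torus translation. So it takes all but finitely many values on the constructible set where $f|_U$ has excess at least 3.

Hence this set has a point with $c_0c_1c_2=s$ over the algebraically closed field $K$ of Puiseux series in $s$. Put $g=f|_U$, and choose divisors $E$ and $D$ over $K$ as in Section 3.

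**Valuations.** Identify $N$ with the lattice of integer triples of sum zero, by $n\mapsto(\langle a_j,n\rangle)_j$. Put
$$O=(O_0,O_1,O_2)=(\operatorname{val}c_j)_j,\qquad\tau(p)=(\operatorname{val}z_j(p))_j\quad(p\in U(K)).$$
Both triples have sum 1. Let $o_k$ be the puncture of $L$ of type $e_k$. If $p$ specializes into $U$, then $\tau(p)=O$. If $p$ specializes to $o_k$, then $\tau(p)-O$ is a positive multiple of $e_k$. Let $V_0,V_1,V_2$ be the standard basis vectors of $\mathbb R^3$.

We use conservation of zeros in the following form. Take a linear combination of functions in $\mathbb C(L)$ that are regular at $o\in L(\mathbb C)$, with coefficients of nonnegative valuation. Suppose its reduction, denoted by a bar, is nonzero. Then the number of its zeros specializing to $o$ equals the order of the reduction at $o$.

**A second line through $D$.** Apply (F4) to the derivation $s\,d/ds$. It shows that $\sum\mu_jz_j$ vanishes on $D$, where $\mu_j=s c_j'/c_j$ has reduction $O_j$.

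The map $(z_0:z_1:z_2)$ embeds $C$ in the smooth cubic
$$z_0z_1z_2+s(z_0+z_1+z_2)^3=0 .$$
So $D$, which has degree 3, is the full intersection of this cubic with the line $\sum\mu_jz_j=0$. The cubic reduces to $z_0z_1z_2=0$, and the line reduces to $\sum O_jz_j=0$.

**Case 1: all $O_j\ne0$.** Then $D=p_0+p_1+p_2$. For $\{j,k,l\}=\{0,1,2\}$, the point $p_j$ reduces to $z_j=0$, $(z_k:z_l)=(O_l:-O_k)$. Since $\sum z_i=-1$, the triple $\tau(p_j)$ has entries $-r_j$ in positions $k,l$ and $1+2r_j$ in position $j$. Here $r_j\ge0$, and $r_j>0$ exactly when $O_k=O_l$.

Suppose the $O_j$ are distinct. Then $\tau(p_j)=V_j$. The vectors $V_j-O$ are pairwise non-parallel, so they are positive multiples of the three vectors $e_k$. Hence $O$ is inside the triangle $V_0V_1V_2$, and all $O_j>0$. If instead the $O_j$ are all equal, they are also positive.

In both situations, $\tau(p_j)-O$ has negative entries in the positions other than $j$. So two of the $e_k$ have the form $(p+q,-p,-q)$ and $(-p',p'+q',-q')$, with positive integers $p,q,p',q'$. Their determinant is $(p+q)(p'+q')-pp'\ge3$. This is impossible, since they form a basis.

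It remains to consider $O_0=O_1\ne O_2$, up to renumbering. Then $\tau(p_0)=V_0$ and $\tau(p_1)=V_1$. The primitive vectors along $V_0-O$ and $V_1-O$ are $(p,q,-p-q)$ and $(q,p,-p-q)$, with $p>q$ and $q\ne0$.

They form a basis, so $p^2-q^2=\pm1$. This gives $(p,q)=(0,-1)$ and $O=(1,1,-1)$. The vectors $e_k$ are then $(0,-1,1)$, $(-1,0,1)$ and $(1,1,-2)$. But $\tau(p_2)-O$ is a positive multiple of $(-1,-1,2)$, a contradiction.

**Case 2: exactly one $O_j$ vanishes**, say $O_2=0$. The reduced line meets the reduced cubic with multiplicity 2 at $(0:0:1)$. So $D$ has a subdivisor $D'$ of degree 2 on which $\operatorname{val}z_0>0$, $\operatorname{val}z_1>0$ and $\operatorname{val}z_2=0$.

A point of $D'$ can specialize to $o_k$ only if $\langle a_2,e_k\rangle=0$. If a point of $D'$ specializes into $U$, then $O_0,O_1>0$ and $\bar g=1+\bar c_2\mathbf x^{a_2}$.

Suppose no $e_k$ annihilates $a_2$. Then this function $\bar g$ has excess at least 2 on $U$. But the form $d\log\mathbf x^{a_2}$ on $L$ has three simple poles, and hence only one zero. This is a contradiction.

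Otherwise exactly one $e_k$ annihilates $a_2$, and we may assume $e_k=(1,-1,0)$. Now $\mathbf x^{a_2}$ has degree 1 on $L$, so $1+\bar c_2\mathbf x^{a_2}$ has no multiple zero. Hence all of $D'$ specializes to $o_k$, and at least three zeros of $g$ do so.

Use the coordinate $t=\mathbf x^{a_2}-\mathbf x^{a_2}(o_k)$. Then
$$tg=c_1u_1(t)+ct+c_2t^2+c_0t^2u_0(t),$$
where $c\in K$, and $u_0,u_1\in\mathbb C(t)$ are regular and nonzero at $0$. Divide by a coefficient of least valuation among $c_1,c,c_2,c_0$. Since $\operatorname{val}c_0\ne\operatorname{val}c_2$, the reduction is nonzero and has order at most 2 at $t=0$. This contradicts the existence of three zeros.

**Case 3: two $O_j$ vanish**, say $O=V_0$. Then $\bar f$ is a trinomial whose Newton polygon is the primitive triangle $Q=\operatorname{conv}(0,a_1,a_2)$. By Section 4, $\bar g$ has excess at most 2 on $U$. So some point of $D$ specializes to a puncture $o_k$.

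The reduced line is $z_0=0$, so $\operatorname{val}z_0>\min(\operatorname{val}z_1,\operatorname{val}z_2)$ at any such point. Since $f=0$ there, the minimum of $0,\langle a_1,e_k\rangle,\langle a_2,e_k\rangle$ is attained twice. Thus $e_k$ is an inner normal of $Q$, that is, one of $(-1,1,0)$, $(-1,0,1)$, $(2,-1,-1)$. Only one $k$ can have this property, because $Q$ is not a translate of $\Delta$.

By symmetry take $k=2$, so that $o_2=(-1,0)$. After multiplying $f$ by a monomial,
$$\bar f=\kappa_0+\kappa_1x+\kappa_2x^ny,\qquad n\ne0,$$
and the fourth monomial of $f$ has $y$-exponent $-1$ or $3$. Apply conservation of zeros to $yg$. At most $1+\operatorname{ord}_{o_2}\bar g$ zeros of $g$ specialize to $o_2$.

At least two do, so $\kappa_0=\kappa_1$ and $\bar g=y(\kappa_2x^n-\kappa_0)$. This function has no multiple zero on $U$. Hence all of $D$ specializes to $o_2$, giving at least four zeros of $g$ there. But $\operatorname{ord}_{o_2}\bar g\le2$, so there are at most three.

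This contradiction completes the proof of Proposition 2. ∎

## 6. Special lines and boundary tangents

By symmetry it suffices to consider vertical lines and punctures of type $\pm e_2$. Write $f=\sum_{j=0}^Hf_j(x)y^j$ with $f_0f_H\ne0$. The set $J$ of $y$-exponents has greatest common divisor 1.

**Lemma 3.** *For generic $f$ and every $c\in\mathbb C^*$, the polynomial $f(c,y)$ is nonzero. Its excess on $\mathbb C^*$, plus the number of zeros among $f_0(c)$ and $f_H(c)$, is at most 1.*

*Proof.* For each $c$, the map $f\mapsto f(c,y)$ is a linear surjection onto $\mathbb C^J$. It is therefore enough to show that the polynomials violating the statement have codimension at least 2 in $\mathbb C^J$. This is clear for those with both extreme coefficients zero.

Stratify the others by root multiplicities. By (F4), tangent vectors to a stratum of excess at least 2 vanish on a divisor of degree 2 in $\mathbb C^*$. This imposes two conditions, because $\gcd J=1$. In the same way, positive excess imposes at least one condition within the hyperplane where an extreme coefficient vanishes. ∎

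Proposition 2 and Lemma 3 show that **$C$ has simple tangents**, in both theorems.

**Lemma 4.** *For generic $f$, the tangent at a puncture of type $e_i$ has contact exactly $m_i$. If $b_i\ge2$, this tangent is special. If $b_i=1$, it is ordinary and is not tangent to $C$ in $T$. Two punctures on the coordinate lines share an ordinary tangent exactly in the situation defining $\varepsilon\ne0$.*

*Proof.* Take $i=2$ and a puncture $(c,0)$. The pairs $(f,c)$ with $f_0(c)=0$ form an irreducible variety of dimension $|A|$. So it suffices to consider a generic pair. Near the puncture, $x=c+\kappa y^{b_2}+\cdots$ with $\kappa\ne0$. This settles the case $b_2\ge2$.

Let $b_2=1$. The tangent is the ordinary line $y=\sigma(x-c)$, where $\sigma=-f_0'(c)/f_1(c)$. The restriction of $f$ to it is
$$\big[f_0+\sigma(x-c)f_1\big]+\sum_{j\ge2}\sigma^j(x-c)^jf_j.\tag{8}$$

*Order of contact.* The $f_j$ with $j\ge2$ are generic and independent of the bracket. So the contact is the minimum of $h_2$ and the order of the bracket at $c$. That order exceeds 2 exactly when
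$$cf_0''(c)/f_0'(c)=2cf_1'(c)/f_1(c).$$
If $f_0$ has at least three terms, or $f_1$ has at least two, one side varies independently of the other. Otherwise let $p,q$ be the exponents of $f_0$, and $r$ that of $f_1$. The condition then reads $p+q-1=2r$.

In that case $G=f_0/f_1$ is a combination of $x^{n}$ and $x^{1-n}$, where $n=p-r$. So $G''=n(n-1)x^{-2}G$. The bracket has order 3 if $|p-q|>1$, and vanishes identically if $|p-q|=1$. This agrees with the definition of $m_2$.

*No tangency in $T$.* If $H\ge2$, vary the coefficient of one monomial of $y$-degree at least 2. The line stays fixed, and the monomial has no zeros in $T$. By Bertini's theorem, the zeros of (8) in $T$ are generically simple.

If $H=1$, then $A$ lies on two lines, so $A=P\cap M$. We may write $f_0=(x-c)\phi$, with $\phi$, $f_1$ and $c$ generic and independent. The function $\rho=\phi/f_1$ is nonconstant, since $P$ is not a translate of $\Delta$. Now (8) equals $(x-c)(\phi-\rho(c)f_1)$. Its zeros in $T$ are simple, because $\rho(c)$ is a regular value of $\rho$.

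*Common tangents.* An ordinary line meets each coordinate line once. So we may assume the two punctures have types $e_2$ and $e_1$, with $b_1=b_2=1$. Translate $A$ into the first quadrant so that it touches both axes.

The tangent at $(c,0)$ meets the $y$-axis at $c'=cf_0'(c)/f_1(c)$, which must be a root of $f(0,y)$. Hence $c'$ cannot vary while $c$ and $f(0,y)$ stay fixed. This forces $f_1$ to be constant, and $f_0$ to have only one nonconstant monomial. The same holds with $x$ and $y$ exchanged, and in particular $(1,0),(0,1)\in A$.

So the first two rows in both directions form $\Delta\cap M$. Conversely, in that situation the three terms of $f$ supported in $\Delta$ define a common tangent. ∎

## 7. The count

### The dual curve at the boundary

Write the tangent line as $Xx+Yy+1=0$. Then
$$X=\frac{dy}{y\,dx-x\,dy},\qquad Y=\frac{-dx}{y\,dx-x\,dy}.\tag{9}$$
The polygon $P^\vee$ is two-dimensional. Otherwise $C^\vee$, and by biduality $C$, would be invariant under a one-dimensional subtorus.

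The form $d\log x$ on $\tilde C$ has order $b_2-1$ at punctures of type $e_2$, and order $d_2-1$ at punctures of type $-e_2$. It has simple poles at the other punctures. Its zeros in $C$ are the points with vertical tangent, and they are simple by Lemma 3. Its degree is $2I(P)-2$. So the number of these points is $\nu_2$, where
$$\nu_i=v-b_i\alpha_i-d_i\beta_i .$$

Substitution in (9) gives the following table, in which $\kappa\neq0$.

| Point of $\tilde C$ | Local form | Order vector of $(X,Y)$ | $\delta$ of the dual branch |
|---|---|---|---|
| vertical tangency in $T$ | $x=c+\kappa t^2+\cdots,\ y=y_0+t$ | $e_2$ | $0$ |
| puncture of type $e_2$ | $x=c+\kappa t^{b_2}+\cdots,\ y=t$ | $(b_2-1)e_2$ | $\binom{m_2-1}2$ |
| puncture of type $-e_2$ | $x=c+\kappa t^{d_2}+\cdots,\ y=1/t$ | $(d_2+1)e_2$ | $\binom{d_2}2$ |

The second row uses (F3) and Lemma 4. In the third row, $X=-1/(x+tx')$ and $Y=t^2x'X$. So $X+1/c$ and $Y$ have the coprime orders $d_2$ and $d_2+1$.

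The branches in the table with nonzero order vector are centred at the points $(-1/c,0)$. These points are distinct, by (F1) and Lemma 3. Symmetry gives the same conclusions for $i=0,1$.

At a puncture of any other type $n=(n',n'')$, the numbers $n'$, $n''$ and $n'-n''$ are nonzero. By (9),
$$(xX,\,yY)\longrightarrow\frac{(n'',-n')}{n'-n''}.$$
So the dual branches at punctures of type $n$ have order vector $-n$, are smooth, and have distinct centres.

All other points of $\tilde C$ map into the dual torus. By (F2) we recover (1). Summing edge lengths gives $B(P^\vee)=B(P)+3v-2\alpha$. Pick's formula then gives
$$I(P^\vee)-I(P)=\operatorname{area}(P^\vee)-2v+\alpha.\tag{10}$$

### Flexes

We have $X\,dx+Y\,dy=0=x\,dX+y\,dY$. So the vector-valued form $(d\log X,d\log Y)$ equals $(d\log x,d\log y)$ times a nonzero rational function on $\tilde C$. By the local descriptions above, this function has order

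- $1$ at each flex;
- $-1$ at each of the $\sum\nu_i$ points of $C$ with a special tangent;
- $m_i-b_i$ at each puncture of type $e_i$;
- $0$ elsewhere.

Its divisor has degree zero. Hence the number of flexes is $\sum\nu_i-\sum(m_i-b_i)\alpha_i$, which is (2).

### Bitangents

By (F1)–(F3), the number (10) is the sum of the $\delta$-invariants of the toric closure of $C^\vee$. Since $C$ has simple tangents, Lemma 4 shows that each bitangent gives a node and each flex gives an ordinary cusp.

The only other possible singularities come from the punctures in the table. Two of their dual branches meet only when $\varepsilon\ne0$. They then have multiplicities $m_i-1$ and $m_j-1$ and distinct tangents, so their intersection number is $\varepsilon$. Therefore
$$\operatorname{area}(P^\vee)-2v+\alpha=\#\text{bitangents}+\#\text{flexes}+\sum_i\Big(\binom{m_i-1}2\alpha_i+\binom{d_i}2\beta_i\Big)+\varepsilon .$$
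Substituting (2) gives (3). This proves Theorem B. It also proves (2) and (3) in the setting of Theorem A.

### Proof of Theorem A

Let $A=P\cap M$. By Lemma 1, $b_i=1$ whenever $\alpha_i>0$, and $d_i=1$ whenever $\beta_i>0$. If $p,q\ge1$, the convex hull of $(1,0),(0,1),(p,q)$ contains $(1,1)$. Hence $\varepsilon=0$.

Each row consists of consecutive lattice points. So $m_2\ne2$ only if, after translation, the points of $A$ of height at most 2 are exactly $(0,0),(1,0),(0,1)$. Suppose this holds, and let $(p,q)$ be another point of $A$. We claim that $2p+q=1$.

If $2p+q\ge2$, then $P$ contains $(1,1)$ when $p\ge1$, and contains $(0,2)$ when $p\le0$. Both are impossible. The symmetry $(p,q)\mapsto(1-p-q,q)$ excludes $2p+q\le0$ in the same way.

Thus $P$ is a thin triangle, as found in [Y]. Conversely, for such a triangle $\alpha=\alpha_2=1$ and $m_2=h_2=3$.

Since $m(5-m)/2=3$ for both $m=2$ and $m=3$, formulas (2) and (3) give parts 2 and 3 of Theorem A. The singularities found above are the nodes from bitangents, the cusps from flexes, and one further ordinary cusp when $P$ is thin. This gives part 1. ∎
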